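\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,times,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\ex}{\mathbb{E}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\li}{\lambda_{\mathrm{init}}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Approximating the LLL-distribution Without Commutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iliopoulos proved that commutative resampling algorithms for the Lov\'asz Local Lemma (LLL) approximate the \emph{LLL-distribution}, the distribution obtained by conditioning on the absence of all bad events. Later work relaxed the notion of commutativity but kept the assumption. Here we remove it. Given arbitrary resampling procedures that satisfy the cluster expansion condition or Shearer's condition, and a list of events that can also be resampled, we efficiently construct a distribution on flawless objects that meets the LLL-distribution bound on every listed event, up to a factor $1+\eps$. The initial state is arbitrary and does not affect the bound. We also prove that the commutative theorem cannot be kept verbatim: in general, every algorithm has to resample the events of interest, needs time nearly linear in their number, and needs time $\Omega(1/\eps)$. Finally, we show that the quadratic running time bound of Harvey and Vondr\'ak for general resampling oracles is optimal, which answers a question of theirs.
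\end{abstract}

\section{Introduction}

When we search for a combinatorial object that avoids a collection of defects, we often want more than one arbitrary solution. We may want a cheap solution, or a random one in which no feature is unusually likely. This paper asks when local search can deliver such solutions.

Let $\Omega$ be a finite set of objects, or \emph{states}, with a probability measure $\mu$, and let $f_1,\dots,f_m\subseteq\Omega$ be \emph{flaws}. A state that lies in no flaw is \emph{flawless}. The Lov\'asz Local Lemma~\cite{EL} guarantees a flawless state when the flaws are unlikely and sparsely dependent. Its proof also controls the \emph{LLL-distribution}, that is, $\mu$ conditioned on being flawless. The conditioning raises the probability of an event $E$ by at most a factor determined by the flaws on which $E$ depends.

Moser and Tardos~\cite{MT} made the LLL algorithmic for product measures, and Haeupler, Saha and Srinivasan~\cite{HSS} showed that the output of their algorithm obeys the same bound on every event. Algorithms for general spaces came with the frameworks of Achlioptas and Iliopoulos~\cite{AI}, Harvey and Vondr\'ak~\cite{HV}, and their successors~\cite{AIK,AIS}. There one is handed a randomized procedure for addressing each flaw. The distributional bound did not carry over, because it rests on the witness tree lemma, which is false in this generality~\cite{HV}.

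Iliopoulos~\cite{Ili} recovered the lemma and the bound for procedures that are \emph{commutative} in the sense of Kolmogorov~\cite{Kol}. Harris, Iliopoulos and Kolmogorov~\cite{HIK} then weakened the hypothesis to commutativity of the transition matrices, and sharpened the bounds in particular spaces, following Harris~\cite{Har}. To our knowledge, theirs is the most general setting in which the LLL-distribution was known to be approximable. We determine what remains true with no commutativity at all.

\paragraph{Distributional Properties.}
Our main result, stated formally in Section~\ref{sec:results}, is the following.

\begin{theorem}[Informal Statement]
Suppose that the algorithmic LLL conditions hold, and let $E_1,\dots,E_k$ be events that come with procedures for addressing them. Starting from any state, one can construct in expected polynomial time a distribution $\nu$ on flawless states with
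\[
\nu(E_j)\le(1+\eps)\,b(E_j)\qquad\text{for all } j\in[k],
\]
where $b(E)$ is the bound of~\cite{Ili} for a commutative algorithm started from $\mu$.
\end{theorem}

The bound of~\cite{Ili} carries an extra factor $\li$ when the algorithm does not start from $\mu$. This factor can be exponential, as it is in the list-coloring application of that paper. In our theorem only $\ln\li$ appears, and only in the running time. This improves the bound on the output even in the commutative setting.

\paragraph{Limits of Non-Commutative Algorithms.}
A commutative algorithm satisfies its bound for all events at once, without knowing them, throughout its execution, and with $\eps=0$. The ideal result would be the same statement with the word ``commutative'' deleted. We disprove it, for every algorithm that uses the given procedures. In our example an event has an exponentially small bound $b(E)$, and yet it contains every flawless state that can be reached from a typical start. We also show that the cost must grow almost linearly with $k$, that $\eps=0$ can require exponential time, and that $b(E)$ cannot be lowered.

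\paragraph{Running Time Bounds.}
Under the General LLL with parameters $\psi_i$, commutative algorithms take $\sum_i\psi_i$ steps in expectation~\cite{Ili}. For arbitrary resampling oracles, Harvey and Vondr\'ak obtained $O\big(\sum_i\psi_i\cdot\sum_i\ln(1+\psi_i)\big)$ steps and left open whether the loss is necessary (see~\cite{HV,Ili}). We show that it is: their bound is tight up to a constant factor.

\paragraph{Concrete Applications.}
The results of~\cite{HSenum,Ili} on entropy and on partially avoiding flaws extend to the non-commutative setting, and our theorem extends to directed causality graphs (Section~\ref{sec:by}). In Section~\ref{sec:app} we find cheap packings of rainbow spanning trees, a space for which we know of no commutative oracle.

\paragraph{Techniques and Related Work.}
We first find a single flawless state of small weight. We treat excess weight as one more flaw, and address it by addressing just one of the events that contribute to the weight, chosen in proportion to its contribution. This choice is modeled on the partial resampling of Harris and Srinivasan~\cite{HSpartial} in product spaces. Its analysis looks only forward in time, as in~\cite{HV,AIK}, so steps never have to be reordered. We pass from small weights to a distribution by the packing method of Garg and K\"onemann~\cite{GK}; reductions of this kind are well known~\cite{CV}. Our lower bounds develop an idea from the counterexample to the witness tree lemma in~\cite{HV}, namely that oracles can store information in auxiliary coordinates.

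Recent papers~\cite{LWYZZ,JMP} sample from the LLL-distribution itself, for product measures and under conditions stronger than the LLL. Haeupler et al.~\cite{Dyn} bound the number of steps of non-commutative algorithms when flaws are inserted and deleted.

\section{Background and Preliminaries}\label{sec:back}

We follow the setting and, where possible, the notation of~\cite{Ili}.

\subsection{Algorithmic Framework}

We assume $\mu>0$ and write $U(\sigma)=\{i:\sigma\in f_i\}$ for the flaws \emph{present} in $\sigma$. Each flaw has an \emph{action}: to \emph{address} $f_i$ at $\sigma\in f_i$ is to move to a state drawn from a distribution $\rho_i(\sigma,\cdot)$. Let $A_i[\sigma,\tau]=\rho_i(\sigma,\tau)$ for $\sigma\in f_i$, and $A_i[\sigma,\tau]=0$ otherwise. Measures are row vectors, and inequalities between vectors are entrywise. The \emph{charge} $\gamma_i$ is the least number such that
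\begin{equation}\label{eq:charge}
\mu A_i\le\gamma_i\,\mu .
\end{equation}
The action is a \emph{resampling oracle} if $\mu A_i=\mu(f_i)\mu$, in which case $\gamma_i=\mu(f_i)$. Initial states are drawn from a distribution $\theta$, and $\li=\max_\sigma\theta(\sigma)/\mu(\sigma)$.

A step $\sigma\to\tau$ that addresses $f_i$ \emph{causes} $f_j$ if $\tau\in f_j$ and either $\sigma\notin f_j$ or $j=i$. We fix an undirected \emph{causality graph} on $[m]$, possibly with loops, whose neighborhood $\Gamma(i)$ contains every $j$ such that addressing $f_i$ can cause $f_j$. Put $\Gamma(I)=\bigcup_{i\in I}\Gamma(i)$, and let $\Ind(S)$ be the family of subsets of $S$ with no two distinct adjacent elements. We abbreviate $\gamma_I=\prod_{i\in I}\gamma_i$ and $\psi_I=\prod_{i\in I}\psi_i$.

\subsection{LLL Criteria}

\paragraph{Cluster Expansion Condition~\cite{BFPS}.} There are numbers $\psi_i>0$ such that
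\[
\gamma_i\,\zeta(\Gamma(i))\le\psi_i\quad\text{for all } i,\qquad\text{where}\quad \zeta(S)=\sum_{I\in\Ind(S)}\psi_I .
\]
This is implied by the \emph{General LLL condition}, $\gamma_i\le x_i\prod_{j\in\Gamma(i)\setminus\{i\}}(1-x_j)$ with $x_i\in(0,1)$, on taking $\psi_i=x_i/(1-x_i)$.

\paragraph{Shearer's Condition~\cite{She}.} The numbers $q_I=\sum_{J\in\Ind([m]),\,J\supseteq I}(-1)^{|J|-|I|}\gamma_J$ are non-negative, and $q_\emptyset>0$. In this case we set
\[
\psi_i=\frac{q_{\{i\}}}{q_\emptyset},\qquad \zeta(S)=\sum_{I\in\Ind(S)}\frac{q_I}{q_\emptyset}.
\]
It is known that $q_I/q_\emptyset\le\psi_I$~\cite{HV}. So under either condition $\ln\zeta([m])\le\sum_i\ln(1+\psi_i)$. We write $\Psi=\sum_i\psi_i$. Our upper bounds use the two conditions only through the next lemma.

\begin{lemma}\label{lem:zeta}
Under either condition, $\zeta(S)\ge1$, $\zeta(\{i\})=1+\psi_i$, and
\begin{equation}\label{eq:rec}
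\sum_{I\in\Ind(S)}\gamma_I\,\zeta(\Gamma(I))\le\zeta(S)\qquad\text{for all } S\subseteq[m].
\end{equation}
\end{lemma}
\begin{proof}
Only~\eqref{eq:rec} needs proof. Under the cluster expansion condition, $\zeta(S\cup S')\le\zeta(S)\zeta(S')$, and hence $\gamma_I\zeta(\Gamma(I))\le\prod_{i\in I}\gamma_i\zeta(\Gamma(i))\le\psi_I$.

Under Shearer's condition, let $Q(S)=\sum_{J\in\Ind([m]\setminus S)}(-1)^{|J|}\gamma_J$. Expanding the definitions gives $q_I=\gamma_IQ(I\cup\Gamma(I))$ for independent $I$, and $\zeta(S)=Q(S)/q_\emptyset$. Since $\zeta$ is monotone, $\gamma_I\zeta(\Gamma(I))\le\gamma_I\zeta(I\cup\Gamma(I))=q_I/q_\emptyset$. In both cases, sum over $I\in\Ind(S)$.
\end{proof}

\subsection{Events and Commutativity}

An \emph{action for an event} $E\subseteq\Omega$ is a family of distributions $\rho_E(\sigma,\cdot)$, $\sigma\in E$. Its matrix $A_E$ and charge $\gamma(E)$ are defined as for flaws. Let $\Gamma(E)\subseteq[m]$ contain every flaw that addressing $E$ can cause, and define
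\[
b(E)=\gamma(E)\,\zeta(\Gamma(E)).
\]
For a resampling oracle, $b(E)$ is at most $\mu(E)\prod_{j\in\Gamma(E)}(1+\psi_j)$, the familiar bound for the LLL-distribution~\cite{HSS}.

The actions are \emph{commutative}~\cite{Kol} if, for non-adjacent $i$ and $j$, the two-step trajectories that address $f_i$ and then $f_j$ map injectively to those that address $f_j$ and then $f_i$, with the same endpoints and probability. The weaker requirement of~\cite{HIK} is $A_iA_j=A_jA_i$. The following theorem is our point of comparison.

\begin{theorem}[\cite{Ili}]\label{thm:old}
Suppose that the actions are commutative and the cluster expansion condition holds. Address present flaws in any order until none is left. Then:
\begin{enumerate}
\item each $f_i$ is addressed at most $\li\psi_i$ times in expectation;
\item if the actions remain commutative when $E$ is added as a flaw with neighborhood $\Gamma(E)$, then $E$ is ever visited with probability at most $\li\,b(E)$.
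\end{enumerate}
\end{theorem}

\section{Statement of Results}\label{sec:results}

We measure algorithms by their \emph{calls}. A call either draws a state from $\theta$, or addresses a flaw or an event at a state obtained earlier. The output must be a flawless state that was obtained in this way, or a distribution on such states. Restarts, backtracking and all flaw choice strategies are therefore allowed. No commutativity is assumed from now on. Put
\[
L_\eps=\ln\frac{4\,\li\,\zeta([m])}{\eps}.
\]

\begin{theorem}\label{thm:main}
Assume the cluster expansion condition or Shearer's condition. Let $E_1,\dots,E_k$ be events with actions, let $\beta_j\ge b(E_j)$ be given positive numbers, and let $0<\eps\le1$. There is an algorithm that, with probability one, returns an explicit distribution $\nu$ on flawless states such that
\[
\nu(E_j)\le(1+\eps)\,\beta_j\qquad\text{for all } j\in[k].
\]
With $\beta=\min\{1,\beta_1,\dots,\beta_k\}$, its expected number of calls is
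\[
O\big(\eps^{-3}\min\{k,1/\beta\}\,\ln(2k)\,(1+\Psi)\,L_\eps\big).
\]
\end{theorem}

Between calls the algorithm performs $O(m+k)$ membership tests and arithmetic operations. The core of the proof is the following statement, whose number of calls does not depend on the number of events.

\begin{theorem}\label{thm:weight}
Assume the cluster expansion condition or Shearer's condition. Let $\Phi=\sum_{E}\alpha_E\one_E$ be a non-negative combination of events with actions, let $0<\eps\le1$, and let $t>0$ satisfy $t\ge(1+\eps)\sum_E\alpha_Eb(E)$. There is an algorithm that draws one state from $\theta$ and reaches a flawless state $\sigma$ with $\Phi(\sigma)\le t$ after at most $8(1+\Psi)L_\eps/\eps$ steps in expectation.
\end{theorem}

Theorem~\ref{thm:main} has weaker hypotheses than Theorem~\ref{thm:old} and no factor $\li$. In return, it addresses the events, controls only the output, pays for the length of the list, and loses $1+\eps$. The next theorem shows that each of these is forced.

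Call an instance \emph{standard} if $\theta=\mu$, all actions are resampling oracles, the General LLL condition holds, and each $\Gamma(E)$ also contains every flaw whose action can cause $E$. A standard instance satisfies every hypothesis of Theorem~\ref{thm:old} except commutativity. Call an algorithm \emph{black-box} if all it learns about a state is which flaws and listed events contain it. Our algorithms are black-box. Let $c_0=2/192^2$.

\begin{theorem}\label{thm:lower}
There are standard instances, with all $\psi_i\le1$, that have the following properties.
\begin{enumerate}[(a)]
\item For all large $n$, there is an instance with $3n$ flaws and an event $E$ with $b(E)\le2e^{-c_0n/2}$, such that every algorithm making at most $e^{c_0n/2}$ calls in expectation visits $E$ with probability at least $1-2e^{-c_0n/2}$. If the algorithm never addresses $E$, its output lies in $E$ with at least this probability.
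\item For all integers $k\ge2$ and $1\le T\le k$, there is a family of instances with $O(\log k)$ flaws and $k$ events, each with $b(E)\le2/k$, such that the following holds. If a black-box algorithm makes at most $T$ calls in expectation on each instance, then for some instance and some listed event $E$, its output lies in $E$ with probability at least $1/(100T)$.
\item For all integers $\ell\ge1$ and $\eps=2^{-\ell}/12$, there is an instance with $O(\ell)$ flaws and $2\ell$ events such that every algorithm whose output lies in each listed event $E$ with probability at most $(1+\eps)b(E)$ makes at least $1/(48\eps)$ calls in expectation.
\end{enumerate}
\end{theorem}

On the instances of (b), Theorem~\ref{thm:main} uses $O(k\log^3k)$ calls for constant $\eps$, while any constant-factor approximation requires $\Omega(k)$ calls in the worst case. We do not determine the exact power of $1/\eps$.

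The first part of Theorem~\ref{thm:old} also fails without commutativity. Harvey and Vondr\'ak~\cite{HV} find a flawless state of any standard instance with $O\big(\Psi\sum_i\ln(1+\psi_i)\big)$ calls in expectation, and this cannot be improved.

\begin{theorem}\label{thm:time}
For all large $n$ and all $n\le M\le e^{c_0n/8}$, there is a standard instance with $3n+1$ flaws, $\Psi\le3M$ and $\sum_i\ln(1+\psi_i)\le n$, on which every algorithm makes $\Omega(Mn)$ calls with probability $1-o(1)$.
\end{theorem}

Taking $M=n$ gives a lower bound of $\Omega(\Psi^2)$. Finally, under Shearer's condition the factor $\zeta(\Gamma(E))$ in Theorem~\ref{thm:main} is the right one for every graph. The proof is in Appendix~\ref{app:tight}.

\begin{proposition}\label{prop:tight}
Fix a graph with a loop at every vertex, positive charges that satisfy Shearer's condition, a set $S\subseteq[m]$, an integer $k\ge1$ and $\eps>0$. There is an instance with this graph and these charges, and $k$ events with $\Gamma(E_j)=S$, such that every distribution $\nu$ on flawless states has $\nu(E_j)\ge(1-\eps)b(E_j)$ for some $j$.
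\end{proposition}

\section{Proof of Main Results}\label{sec:proofs}

We state a lemma about the simplest flaw choice strategy, deduce Theorems~\ref{thm:weight} and~\ref{thm:main} from it, and then prove the lemma.

\subsection{The Repair Lemma}

Let \textsc{Repair} be the procedure that addresses the present flaw of lowest index until the state is flawless. Given $z\ge1$, let $R_z[\sigma,\tau]$ be the expectation of $z^{T}\one\{\text{the final state is }\tau\}$, where \textsc{Repair} starts at $\sigma$ and $T$ is its number of steps.

\begin{lemma}[The repair lemma]\label{lem:repair}
\textsc{Repair} terminates with probability one from every state. Let $\delta\ge0$ satisfy $\delta\Psi<1$, and let $0\le v\le c\mu$ be a vector supported on states with $U(\sigma)\subseteq S$. Then
\[
vR_{1+\delta}\le\frac{c\,\zeta(S)}{1-\delta\Psi}\,\mu .
\]
\end{lemma}

The set $S$ is what matters here. If we address $E$ at a flawless state, only flaws in $\Gamma(E)$ can be present afterwards. Addressing $E$ and then repairing is therefore an action on the flawless states, and its charge is at most $b(E)$.

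\subsection{Proof of Theorem~\ref{thm:weight}}

The algorithm, which we call \textsc{LowWeight}, is as follows.
\begin{itemize}
\item Draw a state from $\theta$ and run \textsc{Repair}.
\item While the current state $\sigma$ has $\Phi(\sigma)>t$: choose an event $E\ni\sigma$ with probability $\alpha_E/\Phi(\sigma)$, address $E$, and run \textsc{Repair}.
\end{itemize}
Set $\delta=\eps/(4(1+\Psi))$ and $z=1+\delta$. Then
\begin{equation}\label{eq:z}
\frac{z}{1-\delta\Psi}\le\frac1{(1-\delta)(1-\delta\Psi)}\le\frac1{1-\eps/4}.
\end{equation}
For $r\ge0$, consider the event that at least $r$ iterations of the loop take place and that the state after $r$ iterations is $\tau$. Let $v_r(\tau)$ be the expectation of $z^{T_r}$ times the indicator of this event, where $T_r$ is the number of steps up to that moment. Each $v_r$ is supported on flawless states. Lemma~\ref{lem:repair} with $S=[m]$ gives $v_0\le\frac43\li\zeta([m])\mu$.

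Suppose that $v_r\le c\mu$. By the Markov property,
\[
v_{r+1}=z\sum_Ey_ER_z,\qquad\text{where}\quad y_E=\sum_{\sigma:\,\Phi(\sigma)>t}v_r(\sigma)\,\frac{\alpha_E}{\Phi(\sigma)}\,A_E[\sigma,\cdot].
\]
We have $y_E\le(c\alpha_E/t)\,\mu A_E\le(c\alpha_E\gamma(E)/t)\,\mu$. Moreover, $y_E$ is supported on states whose flaws all lie in $\Gamma(E)$. Lemma~\ref{lem:repair} and~\eqref{eq:z} now give
\[
v_{r+1}\le\frac{c}{1-\eps/4}\sum_E\frac{\alpha_E\,b(E)}{t}\,\mu\le\frac{c\,\mu}{(1-\eps/4)(1+\eps)}\le\frac{c\,\mu}{1+\eps/2}.
\]
Summing the geometric series,
\begin{equation}\label{eq:sum}
\sum_{r\ge0}v_r\le\frac{4\,\li\,\zeta([m])}{\eps}\,\mu=e^{L_\eps}\mu .
\end{equation}
The probability of at least $r$ iterations is at most the total mass of $v_r$, so the algorithm terminates with probability one. By~\eqref{eq:sum}, its number of steps $T$ satisfies $\ex[z^T]\le e^{L_\eps}$. Jensen's inequality and $\ln z\ge\delta/2$ give $\ex[T]\le2L_\eps/\delta$, as claimed. \qed

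\subsection{Proof of Theorem~\ref{thm:main}}

We use \textsc{LowWeight} as the oracle in the packing scheme of~\cite{GK}. Let $\eta=\eps/4$. The algorithm maintains a measure $x$ on flawless states, initially zero. Write
\[
X=x(\Omega),\qquad D_j=\frac{x(E_j)}{\beta_j},\qquad Z=\sum_{j=1}^ke^{\eta D_j}.
\]
While $X<\eta^{-2}\ln(2k)$, it performs the following round.
\begin{itemize}
\item Put $\alpha_j=e^{\eta D_j}/\beta_j$ and $\Phi=\sum_j\alpha_j\one_{E_j}$. Since $\sum_j\alpha_jb(E_j)\le Z$, a fresh run of \textsc{LowWeight} finds a flawless $\sigma$ with $\Phi(\sigma)\le(1+\eta)Z$.
\item Increase $x(\sigma)$ by $\Delta=\min\big(\{1\}\cup\{\beta_j:\sigma\in E_j\}\big)$.
\end{itemize}
At the end it returns $\nu=x/X$.

A round increases each $D_j$ by at most $1$, and $e^y\le1+(1+\eta)y$ for $0\le y\le\eta$. So a round increases $Z$ by at most $(1+\eta)\eta\Delta\Phi(\sigma)\le\eta(1+\eta)^2\Delta Z$. It follows that $Z\le k\exp(\eta(1+\eta)^2X)$ at all times. When the algorithm stops,
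\[
D_j\le\frac{\ln Z}{\eta}\le(1+\eta)^2X+\frac{\ln k}{\eta}\le\big((1+\eta)^2+\eta\big)X\le(1+\eps)X ,
\]
which says that $\nu(E_j)\le(1+\eps)\beta_j$.

The final value of $X$ is less than $\eta^{-2}\ln(2k)+1$. Each round increases $X$ by at least $\beta$, so there are at most $X/\beta$ rounds. Each round also increases $X$ or some $D_j$ by exactly $1$, so there are at most $(2k+1)X$ rounds. Theorem~\ref{thm:weight} bounds the expected cost of a round, conditionally on the earlier rounds, by $O((1+\Psi)L_\eps/\eps)$. \qed

\subsection{Counting Witness Sequences}\label{sec:count}

The \emph{witness sequence} of a trajectory is the word $W=w_1\cdots w_s$ that lists the flaws addressed. Its weight is $\gamma_W=\prod_a\gamma_{w_a}$. Two positions of a word \emph{conflict} if their letters are equal or adjacent. A \emph{chain} is an increasing sequence of positions in which consecutive positions conflict.

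Two words are \emph{equivalent} if one is obtained from the other by repeatedly swapping consecutive positions that do not conflict. We identify a position with its letter together with the rank of that occurrence of the letter. The words equivalent to $W$ are then the rearrangements that keep the order of every conflicting pair. The classes are the traces of Cartier and Foata~\cite{CF}, which Knuth~\cite{Knu} connected with the LLL. We use them only for counting, and we never rearrange a trajectory.

\begin{definition}
A word is \emph{$S$-admissible} if every position $p$, with letter $i=w_p$, satisfies one of the following:
\begin{enumerate}[(i)]
\item there is $a<p$ such that $i\in\Gamma(w_a)$ and $i$ does not occur strictly between $a$ and $p$;
\item $i\in S$, and $p$ is the first occurrence of $i$.
\end{enumerate}
\end{definition}

These conditions involve only the order of conflicting positions, so admissibility is a property of the class. The case $\delta=0$ of the next lemma is the stable set sequence bound of Kolipaka and Szegedy~\cite{KS}. The case $\delta>0$ is a local form of the automatic slack of~\cite{HV}; our proof of it does not need loops.

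\begin{lemma}\label{lem:count}
If $\delta\ge0$ and $\delta\Psi<1$, then $\sum_W(1+\delta)^{|W|}\gamma_W\le\zeta(S)/(1-\delta\Psi)$, where the sum is over the $S$-admissible classes.
\end{lemma}
\begin{proof}
First let $\delta=0$. The \emph{level} of a position is the length of the longest chain that ends there. The letters of level $r$ are distinct and form an independent set $I_r$. Sorting by level keeps the order of conflicting positions, so the sequence $(I_1,I_2,\dots)$ determines the class.

A position of level $1$ cannot satisfy (i), so $I_1\subseteq S$. We claim that $I_{r+1}\subseteq\Gamma(I_r)$. Let $p$ have level $r+1$ and letter $i$, and let $a<p$ be a conflicting position of level $r$. Suppose that $i\notin\Gamma(w_a)$. Then $w_a=i$, so $p$ satisfies (i) with some position $a'$, and necessarily $a<a'<p$. These three positions form a chain, contradicting the level of $p$.

Let $s_d(S)$ be the total weight of the sequences of at most $d$ non-empty independent sets with these two properties. Then $s_0(S)=1$ and $s_d(S)=\sum_{I\in\Ind(S)}\gamma_Is_{d-1}(\Gamma(I))$. By Lemma~\ref{lem:zeta} and induction, $s_d(S)\le\zeta(S)$ for all $d$. This proves the case $\delta=0$. In particular, the non-empty $\{i\}$-admissible classes have total weight at most $\psi_i$.

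Now let $M_r=\sum_W\binom{|W|}{r}\gamma_W$ be the total weight of the $S$-admissible classes with $r$ marked positions. The sum in the lemma equals $\sum_r\delta^rM_r$, so it suffices to show that $M_r\le\Psi M_{r-1}$ for $r\ge1$.

Fix a representative $W$ of a marked class, and let $a$ be its last marked position. Let $P$ be the subword formed by the endpoints of the chains that start at $a$, including $a$ itself, and let $W'$ be the rest. A position that follows a position of $P$ and conflicts with it lies in $P$. Hence $W$ is equivalent to $W'P$, and $W'$ is $S$-admissible with $r-1$ marks.

The word $P$ is $\{w_a\}$-admissible. Indeed, $a$ satisfies (ii). Let $p\neq a$ be a position of $P$ with letter $i$. If $p$ is the first occurrence of $i$ in $P$, then its predecessor on a chain from $a$ verifies (i). Otherwise, the previous occurrence of $i$ in $W$ lies in $P$. The position that verifies (i) in $W$ either is that occurrence, or follows it and conflicts with it. So it too lies in $P$.

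Finally, $a$ is the only position of level $1$ in $P$. The marked class of $W'$ and the class of $P$ therefore determine the marked class of $W$, and $M_r\le M_{r-1}\sum_i\psi_i$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:repair}}

Let $\mathcal W$ be the set of witness sequences of finite, possibly incomplete, runs of \textsc{Repair} from states with $U(\sigma)\subseteq S$.

\emph{Every word in $\mathcal W$ is $S$-admissible.} Suppose that step $p$ addresses $f_i$. Consider the last earlier step that either addresses $f_i$ or starts from a state outside $f_i$. If it exists, it causes $f_i$, which gives (i). If it does not, then (ii) holds.

\emph{Distinct words in $\mathcal W$ are not equivalent.} (They are lexicographic normal forms in the sense of~\cite{AK}.) Suppose that $W,W'\in\mathcal W$ are equivalent and first differ at position $a$, with $i=w_a<w'_a$. Let $p>a$ be the next occurrence of $i$ in $W'$. The positions $a,\dots,p-1$ of $W'$ come after this occurrence in $W$, so none of them conflicts with it. In a run with witness sequence $W'$, none of these steps causes $f_i$. So $f_i$ was present before step $a$, and \textsc{Repair} could not have chosen $w'_a>i$.

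The probability that a run from $\sigma$ begins with $W=w_1\cdots w_s$ and is then at $\tau$ is at most $(A_{w_1}\cdots A_{w_s})[\sigma,\tau]$. By~\eqref{eq:charge}, $vA_{w_1}\cdots A_{w_s}\le c\gamma_W\mu$. Therefore
\[
vR_{1+\delta}\le c\sum_{W\in\mathcal W}(1+\delta)^{|W|}\gamma_W\,\mu ,
\]
and Lemma~\ref{lem:count} gives the stated bound. In the same way, with $S=[m]$, a run from $\sigma$ lasts at least $s$ steps with probability at most $\mu(\sigma)^{-1}\sum_{W\in\mathcal W,\,|W|=s}\gamma_W$. This tends to zero because the series converges. \qed

\section{Proof of the Lower Bounds}\label{sec:lower}

All four lower bounds use one construction. Removing the flaws of a typical initial state leaves a bias in $n$ auxiliary bits, so that they end up in a set of exponentially small measure. A resampling oracle is free to send such a set to any target of larger measure. We choose a different target for each bound.

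\subsection{The Trap}

Let $P$ be a probability measure on a finite set, and let $B,B'\subseteq C$ satisfy $0<P(B)\le P(B')$. The random move $\mathrm{Send}(C,B,B')$ fixes the points outside $C$. It replaces a point of $B$ by a sample from $P(\cdot\mid B')$. It replaces a point of $C\setminus B$ by a sample from the normalization of the non-negative measure $P(\cdot\cap C)-P(B)P(\cdot\mid B')$. This move preserves $P$.

The parameters of the construction are an integer $n$, a number $M\ge1$, a finite probability space $(\Lambda,\pi)$, and a point $u^*\in\Lambda$ with
\begin{equation}\label{eq:param}
64\,nM^2e^{-c_0n}\le\pi(u^*).
\end{equation}

\paragraph{States and Flaws.} Under $\mu$, a state has the following independent coordinates.
\begin{itemize}
\item For each $i\in[n]$, two sets $s_i,s_i'\subseteq\{1,2\}$. Each is empty with probability $7/8$ and takes each of the other three values with probability $1/24$.
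\item A uniform vector $h\in\{0,1\}^n$.
\item A variable $Y\in\{0,1,\dots,n\}$, which takes each non-zero value with probability $1/(16nM^2)$.
\item A point $u\in\Lambda$ with law $\pi$.
\end{itemize}
The \emph{block flaws} are $f_{i,a}=\{a\in s_i\}$ for $i\in[n]$ and $a\in\{1,2\}$. The \emph{gates} are the flaws $g_i=\{Y=i\}$ for $i\in[n]$.

Let $H=\{h:\sum_ih_i\le95n/192\}$. By Hoeffding's inequality, $\mu(h\in H)\le e^{-c_0n}$. Add vectors to $H$ one at a time to obtain $H'\supseteq H$ with
\[
16\,nM^2e^{-c_0n}\le\mu(h\in H')\le32\,nM^2e^{-c_0n}.
\]
Using~\eqref{eq:param}, for every $i\in[n]$ we get
\begin{equation}\label{eq:fit}
\mu(h\in H)\le\mu(Y=i,\ h\in H'),\qquad \mu(h\in H')\le\mu(Y=0,\ u=u^*).
\end{equation}

\paragraph{Actions.} Call a state \emph{clear} if all the sets $s_j$ are empty.
\begin{itemize}
\item To address $f_{i,a}$, first \emph{shift} block $i$: set $h_i\leftarrow\one\{s_i=\{1,2\}\}$, then $s_i\leftarrow s_i'$, and redraw $s_i'$. If the state is now clear, apply $\mathrm{Send}$ to $(Y,h)$ with
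\[
C=\{Y\in\{0,i\}\},\qquad B=C\cap\{h\in H\},\qquad B'=\{Y=i,\ h\in H'\}.
\]
\item To address $g_i$, first redraw $Y$ and $u$. If the state is clear, apply $\mathrm{Send}$ to $(Y,h,u)$, with $C$ the whole space, $B=\{h\in H'\}$ and $B'=\{Y=0,\ u=u^*\}$.
\end{itemize}
Both moves are well defined by~\eqref{eq:fit}, and both actions are resampling oracles. Indeed, given $f_{i,a}$, the set $s_i$ is equally likely to be $\{a\}$ or $\{1,2\}$, so the state has law $\mu$ after the shift. Given $g_i$, it has law $\mu$ after the redraw. The second half of each action preserves $\mu$, because it acts on coordinates that are independent of the sets $s_j$.

\paragraph{The LLL Condition.} We obtain a causality graph by making each set $\{f_{i,1},f_{i,2},g_i\}$ a clique, making the set $G$ of all gates a clique, and adding all loops. It is also a dependency graph for $\mu$. Take $x=1/4$ for the block flaws and $x_g=1/(2Mn)$ for the gates, so that $(1-x_g)^n\ge1-1/(2M)\ge1/2$. Then
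\begin{equation}\label{eq:gll}
\mu(f_{i,a})=\frac1{12}\le\frac14\cdot\frac34\,(1-x_g),\qquad
\mu(g_i)=\frac1{16nM^2}\le x_g\Big(\frac34\Big)^2(1-x_g)^{n-1}\cdot\frac1{2M}.
\end{equation}
So the General LLL condition holds with all $\psi_i\le1$, and the gates have a factor $1/(2M)$ to spare.

The events we add below cause no flaws when addressed, and the only flaws that can cause them are the gates. We set $\Gamma(E)=G$ for all of them. Their actions will be resampling oracles, so the instances are standard and
\begin{equation}\label{eq:b}
b(E)\le(1-x_g)^{-n}\mu(E)\le(1+1/M)\,\mu(E).
\end{equation}

\begin{lemma}\label{lem:trap}
There is a set of \emph{typical} states, of measure at least $1-2e^{-c_0n}$, with the following property. Consider a trajectory from a typical state in which each step addresses a block flaw, addresses a gate, or changes $u$ arbitrarily. Suppose that no block flaw or gate is present at its end. Then some step addresses a gate and results in $u=u^*$, and no later step addresses a block flaw or a gate.
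\end{lemma}
\begin{proof}
For an initial state, define $y_i=h_i$ if $s_i=\emptyset$. Define $y_i=\one\{s_i=\{1,2\}\}$ if $s_i\neq\emptyset$ and $s_i'=\emptyset$, and $y_i=1$ otherwise. Under $\mu$ these bits are independent, with mean
\[
\frac78\cdot\frac12+\frac1{24}\cdot\frac78+\frac1{64}=\frac{94}{192}.
\]
Call the state typical if it is not clear and $y\in H$. By Hoeffding's inequality, the other states have measure at most $(7/8)^n+e^{-c_0n}\le2e^{-c_0n}$.

Once $s_i$ is empty it stays empty. Consider the moment right after the shift that makes the state clear, and say that this is a shift of block $i$. So far $h$ has been changed only by shifts. A block $j$ that started with $s_j=\emptyset$ was never shifted, and one that started with $s_j\neq\emptyset$ and $s_j'=\emptyset$ was shifted exactly once. Hence $h_j\le y_j$ for all $j$, and $h\in H$.

If $Y\in\{0,i\}$, the step ends with $Y=i$ and $h\in H'$. Otherwise it leaves $(Y,h)$ unchanged. In both cases $Y\ne0$ and $h\in H'$ after the step. No block flaw is present from now on, so $(Y,h)$ stays fixed until a gate is addressed, and this must happen because $Y\neq0$. That step results in $Y=0$ and $u=u^*$, and no gate is present afterwards.
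\end{proof}

Every state that an algorithm obtains is the end of a trajectory from one of its samples. If it makes $T$ calls in expectation, then it draws an atypical sample with probability at most $2Te^{-c_0n}$.

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{Part (a).} Take $M=1$, $\Lambda=\{0,1\}$, $u^*=1$ and $\pi(1)=e^{-c_0n/2}$. Condition~\eqref{eq:param} holds for large $n$. Let $E=\{u=1\}$, addressed by redrawing $u$. By~\eqref{eq:b}, $b(E)\le2e^{-c_0n/2}$. With probability at least $1-2e^{-c_0n/2}$, all samples are typical. Then, by Lemma~\ref{lem:trap}, the trajectory that leads to the output visits $E$. If $E$ is never addressed, it ends there. \qed

\paragraph{Part (b).} Take $M=1$, let $\pi$ be uniform on $\Lambda=\mathbb Z_k$, let $u^*=0$, and choose $n=O(\log k)$ satisfying~\eqref{eq:param}. Add to the state an independent uniform coordinate $X\in\mathbb Z_k$, and list the events $E_a=\{X=a\}$. Put $N=4T$ and $\delta=1/(4N)$.

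The family has one instance for each $a^*\in\mathbb Z_k$. A \emph{leak} redraws $X$ and then, with probability $\delta$, performs the \emph{exchange}
\[
(u,X)\leftarrow(X-a^*,\ u+a^*).
\]
The action for each $E_a$ is a leak, and we append a leak to the action of each gate. The exchange preserves $\mu$, so all actions are resampling oracles, and $b(E_a)\le2/k$.

Choose $a^*$ uniformly. Toss in advance a coin of bias $\delta$ for each of the first $N$ calls, which decides the exchange if that call contains a leak. Let $\Pr_0$ denote probability given that no coin comes up heads, and $\Pr_r$ probability given that only the $r$-th does. Let $\mathcal G_r$ be the event that the algorithm stops within $N$ calls, that all its samples are typical, and that its output is the state returned by call $r$.

The algorithm makes more than $N$ calls with probability at most $1/4$, and some coin comes up heads with probability at most $1/4$. Also $2Ne^{-c_0n}\le1/4$ by~\eqref{eq:param}. Therefore $\sum_{r\le N}\Pr_0[\mathcal G_r]\ge1/4$. Under $\Pr_0$ leaks do not change $u$. So, by Lemma~\ref{lem:trap}, on $\mathcal G_r$ call $r$ ends with a leak that starts from $u=0$.

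Now compare $\Pr_r$ with $\Pr_0$ over the first $N$ calls. They agree until the leak of call $r$, if there is one. Under $\Pr_r$ this leak sets $X=u+a^*$. That value is uniform and independent of the past, as it is under $\Pr_0$, because $a^*$ is used nowhere else. The leak also changes $u$. But $u$ is invisible to a black-box algorithm, and it affects other coordinates only through exchanges. The two executions can thus be coupled to agree in everything the algorithm sees, in all samples, and in the value of $u$ before that leak. Hence $\Pr_r[\mathcal G_r]=\Pr_0[\mathcal G_r]$, and under $\Pr_r$ the event $\mathcal G_r$ implies that the output has $X=a^*$. We conclude that
\[
\Pr[\text{output}\in E_{a^*}]\ge\delta(1-\delta)^{N-1}\sum_{r\le N}\Pr\nolimits_0[\mathcal G_r]\ge\frac{3\delta}{16}>\frac1{100T}.
\]
The same bound holds for some fixed $a^*$. \qed

\paragraph{Part (c).} Let $N=2^\ell$ and $M=1/\eps=12N$. Let $\pi$ be uniform on the pairs $u=(r,v)\in\{0,1\}\times\{0,\dots,N-2\}$, let $u^*=(1,0)$, and choose $n=O(\ell)$ satisfying~\eqref{eq:param}. For $0\le j<\ell$, list the events
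\[
E_j=\{\text{bit $j$ of $v+r$ is }1\},\qquad E_j'=\{\text{bit $j$ of $v$ is }0\}.
\]
To address $E_j'$, redraw $v$. To address $E_j$, set $r\leftarrow0$ with probability $1/N$, and redraw $v$. Given $E_j$, we have $r=1$ with probability $\frac{N/2}{N-1}$, and the action lowers this to $1/2$. So both actions are resampling oracles.

Every state satisfies
\[
\sum_j2^j\big(\one_{E_j}+\one_{E_j'}\big)=(v+r)+(N-1-v)=N-1+r,
\]
and the mean of this quantity under $\mu$ is $N-1/2$. By hypothesis and~\eqref{eq:b}, the output lies in each listed event $E$ with probability at most $(1+\eps)^2\mu(E)\le(1+3\eps)\mu(E)$. Taking expectations at the output gives
\[
N-1+\Pr[r=1]\le(1+3\eps)(N-1/2)\le N-1/4 .
\]
So the output has $r=0$ with probability at least $1/4$. By Lemma~\ref{lem:trap}, this requires a call that draws an atypical sample, or one that addresses some $E_j$ and changes $r$. Given the past, each call does so with probability at most $\max\{2e^{-c_0n},1/N\}=1/N$. The expected number of calls is therefore at least $N/4=1/(48\eps)$. \qed

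\subsection{Proof of Theorem~\ref{thm:time}}

Let $p=1-1/M$ and $K=\lfloor c_0nM/4\rfloor$. Take $\Lambda=\{0,\dots,K\}$ with $\pi(u\ge j)=p^j$ for $0\le j\le K$, and $u^*=K$. Then $\pi(u^*)\ge e^{-2K/M}\ge e^{-c_0n/2}$. Since $64nM^2\le64e^{3c_0n/8}$, condition~\eqref{eq:param} holds for large $n$.

Add the flaw $f=\{u\ge1\}$, adjacent to itself and to the gates. Its action decreases $u$ by one, except that at $u=K$ it leaves $u$ unchanged with probability $p$. This maps $\pi(\cdot\mid u\ge1)$ to $\pi$, so it is a resampling oracle. With $x_f=1-1/(2M)$ we have
\[
\mu(f)=p\le\Big(1-\frac1{2M}\Big)^2\le x_f(1-x_g)^n ,
\]
and the spare factor in~\eqref{eq:gll} is exactly $1-x_f$. So the instance is standard. Its parameters satisfy $\Psi\le2n/3+1+(2M-1)\le3M$ and, for large $n$, $\sum_i\ln(1+\psi_i)\le2n/3+1+\ln(2M)\le n$.

By Lemma~\ref{lem:trap}, a trajectory from a typical state to a flawless one reaches $u=K$, and afterwards addresses only $f$ until $u=0$. So it has more than $K$ steps. An algorithm that stops within $K$ calls must therefore have drawn an atypical sample, which has probability at most $2Ke^{-c_0n}=o(1)$. \qed

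\section{Byproducts of Theorem~\ref{thm:main}}\label{sec:by}

\subsection{Entropy of the Output Distribution}

By Lemma~\ref{lem:repair} with $\delta=0$, \textsc{Repair} started from $\theta$ outputs each state $\tau$ with probability at most $\li\zeta([m])\mu(\tau)$. This is the inequality from which~\cite{Ili} derives its R\'enyi entropy bound, so for this strategy that bound needs no commutativity. The algorithm of Theorem~\ref{thm:main} loses little more. If $N$ is the bound on its number of rounds, then by~\eqref{eq:sum} it puts $\tau$ in the support of $\nu$ with probability at most $Ne^{L_{\eps/4}}\mu(\tau)$. So if we run it and then sample from $\nu$, the guarantee on the min-entropy drops by only $O(\log(2k/\eps))$.

\subsection{Partially Avoiding Flaws}

The next result was proved, without the factor $1+\eps$, for product spaces in~\cite{HSenum} and for commutative actions with $\theta=\mu$ in~\cite{Ili}. We use their reduction. No LLL condition is assumed, and no actions are needed beyond those of the flaws.

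\begin{theorem}
Let $\psi_1,\dots,\psi_m$ be any positive numbers, and let $\zeta_i=\sum_{I\in\Ind(\Gamma(i))}\psi_I$. Within the number of calls of Theorem~\ref{thm:main} for $k=m$, one can construct a distribution $\nu$ on $\Omega$ such that, for all $i$,
\[
\nu(f_i)\le(1+\eps)\max\{0,\ \gamma_i\zeta_i-\psi_i\}.
\]
\end{theorem}
\begin{proof}
Extend $\mu$ and $\theta$ by independent bits $Y_i$ with means $p_i=\min\{1,\psi_i/(\gamma_i\zeta_i)\}$. Take the sets $f_i\cap\{Y_i=1\}$ as the flaws, and list the events $E_i=f_i\cap\{Y_i=0\}$ for which $p_i<1$. Address either set by addressing $f_i$ and redrawing $Y_i$. The causality graph is still valid, and we may take $\Gamma(E_i)=\Gamma(i)$. The new flaws have charges $p_i\gamma_i$, so they satisfy the cluster expansion condition. Also $b(E_i)=(1-p_i)\gamma_i\zeta_i=\gamma_i\zeta_i-\psi_i$. A state with no new flaw lies in $f_i$ only if it lies in $E_i$, so Theorem~\ref{thm:main} gives the claim.
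\end{proof}

\subsection{Directed Causality Graphs}

With a multiplicative slack, the causality graph need not be symmetric.

\begin{theorem}
Let $\Gamma(i)$ be the out-neighborhoods of a directed causality graph, and put $\zeta(S)=\prod_{j\in S}(1+\psi_j)$. Suppose that $(1+\delta_0)\gamma_i\zeta(\Gamma(i))\le\psi_i$ for all $i$, where $0<\delta_0\le1$. Then Theorems~\ref{thm:main} and~\ref{thm:weight} hold with $1/\delta_0$ in place of $1+\Psi$.
\end{theorem}
\begin{proof}
Replace \textsc{Repair} by the following procedure, in which $S$ is $[m]$ at the start and $\Gamma(E)$ after addressing $E$. Put $S$ in a queue. Repeatedly remove the head $i$ and test whether $f_i$ is present; if it is, address it and append $\Gamma(i)$. Every present flaw is always in the queue, so the state is flawless when the queue is empty.

Let $z=1+\min\{\delta_0,\eps/4\}$. The outcomes of the tests determine the witness sequence $W$, and we give them weight $z^{|W|}\gamma_W$. Cut all runs off after $d$ tests. The total weight of the outcomes from a queue $Q$ is then at most $\prod_{j\in Q}(1+\psi_j)$, counted with multiplicity. This follows by induction on $d$ from $1+z\gamma_i\zeta(\Gamma(i))\le1+\psi_i$. A run with $d$ tests has at least $d/m-1$ steps, and $z>1$, so the procedure terminates with probability one. As in the proof of Lemma~\ref{lem:repair}, we obtain $vR_z\le c\zeta(S)\mu$. Since $z/(1+\eps)\le1/(1+\eps/2)$, the rest of both proofs is unchanged.
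\end{proof}

\section{An Application: Rainbow Spanning Trees}\label{sec:app}

A subgraph of an edge-colored graph is \emph{rainbow} if no color appears in it twice. Harvey and Vondr\'ak~\cite{HV} find linearly many edge-disjoint rainbow spanning trees in $K_n$ when each color appears on at most a small constant times $n$ edges. We add control of the marginals and of the cost.

We use two facts from~\cite{HV} about a uniformly random spanning tree $T$ of $K_n$. First, $T$ contains a given edge with probability $2/n$, and two given edges with probability at most $4/n^2$. Second, for every forest $A$, the event $\{A\subseteq T\}$ has a polynomial-time resampling oracle that adds no edge vertex-disjoint from $A$.

\begin{theorem}
Let $\kappa=27/2048$. Suppose that each color appears on at most $\kappa n$ edges of $K_n$, and let $r\le\kappa n$. The following can be done in expected polynomial time.
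\begin{enumerate}
\item Construct a distribution on $r$-tuples of edge-disjoint rainbow spanning trees with $\Pr[e\in T_i]\le3.6/n$ for all $e$ and $i$.
\item Given costs $\alpha_i(e)\ge0$, find such a tuple with $\sum_i\sum_{e\in T_i}\alpha_i(e)\le\frac{3.6}n\sum_i\sum_e\alpha_i(e)$.
\end{enumerate}
\end{theorem}

Both bounds are $1.8$ times the value for $r$ independent uniform trees with no constraints.

\begin{proof}
Let $\theta=\mu$ be the law of $r$ independent uniform trees. There is a flaw $\{e,e'\in T_i\}$ for each $i$ and each pair of edges of the same color, and a flaw $\{e\in T_i\cap T_j\}$ for each $e$ and $i\ne j$. We address a flaw by applying the oracle to each tree involved, so all charges are at most $4/n^2$.

Say that a flaw \emph{occupies} $(i,v)$ if it requires $T_i$ to contain an edge at the vertex $v$. Joining the flaws that occupy a common pair gives a causality graph. Each flaw occupies at most four pairs, and the flaws that occupy a given pair form a clique of size at most $2\kappa n^2$. Set every $\psi_i$ equal to $\psi=1/(6\kappa n^2)$. Each clique then contributes a factor of at most $4/3$ to $\zeta$. Since $(4/n^2)(4/3)^4=\psi$, the cluster expansion condition holds. Moreover, $\ln\zeta([m])\le\Psi\le n^2$.

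The event $\{e\in T_i\}$ occupies two pairs, so its bound $b$ is at most $(2/n)(4/3)^2=32/(9n)$. Apply Theorems~\ref{thm:main} and~\ref{thm:weight} with $\eps=1/100$.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:tight}}\label{app:tight}

When every vertex has a loop, the levels of Section~\ref{sec:count} give a bijection between classes of words and sequences of non-empty independent sets with $I_{r+1}\subseteq\Gamma(I_r)$. Under Shearer's condition, the sequences with $I_1=I$ have total weight exactly $q_I/q_\emptyset$~\cite{KS,HV}. Let $Z_N$ be the total weight of the classes of length at most $N$ with $I_1\subseteq S$, including the empty class. Then $Z_N\to\zeta(S)$. Fix $N\ge1$ with $Z_N\ge(1-\eps)\zeta(S)$.

Let $\Omega$ consist of the pairs $(W,j)$, where $W$ is a class of length at most $N$ and $j\in[k]$, and let $\mu(W,j)$ be proportional to $\gamma_W$. The flaw $f_i$ is present if some word in the class begins with $i$, that is, if $i\in I_1$. Its action deletes this letter. The only state that can move to $(V,j)$ in this way is $(iV,j)$, so the charge is $\gamma_i$. If $V$ can begin with a letter outside $\Gamma(i)$, then so can $iV$. So the given graph is a causality graph.

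Let $E_j$ consist of the single state $(\text{empty word},j)$. Address it by sampling from $\mu$ conditioned on $U(\sigma)\subseteq S$. Then $\Gamma(E_j)=S$ is valid and $\gamma(E_j)=1/(kZ_N)$. The events $E_j$ cover the flawless states, so for some $j$,
\[
\nu(E_j)\ge\frac1k=\gamma(E_j)Z_N\ge(1-\eps)\,b(E_j). \tag*{\qedsymbol}
\]

\end{document}
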